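# The node is a removable singularity: a short proof of the focus-focus inverse spectral theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelayo and Vũ Ngọc proved that, under the Bohr–Sommerfeld rules, the joint spectrum near a focus-focus value determines the classical system near the singular fiber. The known proofs recover a formal power series from the spectrum and then apply the semiglobal classification of focus-focus fibers. We give a self-contained proof that uses neither the series nor the classification. The spectrum gives the period lattices, and these give a symplectomorphism away from the critical point. An elementary lemma about the linear saddle shows that this map is automatically smooth at the critical point.

## 1. Introduction

### Setting

We use the setting of [PV, §§2–3]. Let $(M,\omega)$ be a connected symplectic 4-manifold, with the convention $\iota_{X_h}\omega=-dh$. A *quantum integrable system* is a pair of commuting semiclassical operators $(P_\hbar,Q_\hbar)_{\hbar\in I}$ whose principal symbols form a proper integrable system $F:M\to\mathbb R^2$. Here $I\subset(0,1]$ accumulates at $0$. We write $\Sigma_\hbar\subset\mathbb R^2$ for the joint spectrum and $d_H$ for the Hausdorff distance.

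As in [PV, §2.2], saying that $F$ has a *focus-focus singularity* at $p$, with value $c_0=F(p)$, means two things.

* The fiber $\Lambda=F^{-1}(c_0)$ is connected, and $p$ is its only critical point.
* In some symplectic coordinates $(x,y,\xi,\eta)$ centered at $p$, the map $F$ is $(x\eta-y\xi,\;x\xi+y\eta)$ followed by a local diffeomorphism of the plane. This is Eliasson's normal form [E, VW].

With $z=x+iy$ and $w=\xi-i\eta$, the second condition reads
$$
\omega=\operatorname{Re}(dw\wedge dz),\qquad F=g(zw), \tag{1}
$$
where $g:(\mathbb C,0)\to(\mathbb R^2,c_0)$ is a smooth local diffeomorphism.

The *Bohr–Sommerfeld rules* hold on an open set $U$ if every regular value $c\in U$ is the center of a ball $U_c\subset U$ such that
$$
d_H\big(\Sigma_\hbar\cap U_c,\ G_\hbar(2\pi\hbar\mathbb Z^2\cap\Omega)\cap U_c\big)=O(\hbar^2),
\qquad G_\hbar=G_0+\hbar G_1. \tag{2}
$$
Here $G_0,G_1$ are smooth on a bounded open set $\Omega\subset\mathbb R^2$, the map $G_0$ is a diffeomorphism onto its image, and $G_0^{-1}=A=(A_1,A_2)$ is a basis of action variables. As usual, it is understood that $c\in G_0(\Omega)$ and that $G_\hbar\to G_0$ uniformly.

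Primes denote the corresponding objects for a second system.

**Theorem.** *Consider two quantum integrable systems whose symbols $F,F'$ have focus-focus singularities at $p,p'$, with $F(p)=F'(p')=c_0$. Suppose that both satisfy the Bohr–Sommerfeld rules on a neighborhood $U$ of $c_0$, and that*
$$
d_H(\Sigma_\hbar\cap U,\ \Sigma'_\hbar\cap U)=o(\hbar).
$$
*Then for every sufficiently small open disc $D$ centered at $c_0$ there is a symplectomorphism*
$$
\varphi:F^{-1}(D)\longrightarrow F'^{-1}(D)\qquad\text{with}\qquad F'\circ\varphi=F .
$$

This contains the main theorem of Pelayo and Vũ Ngọc [PV, Theorem 3.3]. That theorem assumes an error $O(\hbar^2)$ and concludes that $F'\circ\varphi$ equals $F$ up to a local diffeomorphism of $\mathbb R^2$.

### Previous proofs

The proof in [PV] recovers the action variables from the spectrum, following [V1]. It then uses monodromy and the logarithmic asymptotics of the periods to identify Vũ Ngọc's Taylor series invariant.

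The symplectomorphism itself comes from the classification theorem of [V2]; see [SV, Theorem 4.60] for its sign ambiguities. The proof of that theorem shows that the normal form is unique up to signs and flat functions. It then removes a flat error by two deformation arguments, one on the base and one in phase space. The second requires solving a system of cohomological equations. Pelayo and Tang [PT] reproved and extended the classification, lifting flat changes of the base by an explicit formula.

This route also requires a comparison of the two maps $g,g'$ in (1), since normalizing the two systems separately need not preserve the equality of their spectra. Two later works provide that comparison.

* Le Floch and Vũ Ngọc [LV] give a constructive proof, which computes both the infinite jet of $g$ and the Taylor series invariant from the spectrum.
* Tang [T, Lemma 4.3 and Theorem 4.5] shows that, for semitoric systems with once-pinched fibers, affine equivalences of the bases lift to isomorphisms. His proof compares infinite jets.

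Both rely on the classification theorem to produce the isomorphism.

### What is new

The contribution is the proof; the slightly sharper statement is a by-product. Earlier arguments first match the two systems to infinite order at the critical point and then construct the map. We construct the map first, away from the critical point, and show that its singularity is removable. The tool is Lemma 1, whose proof uses only the chain rule and the Leibniz rule.

As a result, $g$ and $g'$ are never compared. The proof needs no Taylor series invariant, period asymptotics, monodromy, circle action, sign normalization, flat functions or deformation argument. Beyond the hypotheses above, it uses only elementary differential and symplectic geometry.

The other two lemmas rest on known ideas and are proved here in full. Lemma 2 is Duistermaat's construction by flowing from a Lagrangian section [D], used at focus-focus fibers in [V2, PT]. Lemma 3 is an intrinsic form of the difference-quotient argument of [V1]. I know of no reference for Lemma 1. The device of estimating some derivatives in forward time and others in backward time is familiar in hyperbolic dynamics; see for example [LMM].

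## 2. Removable singularities at a saddle

Let $X$ be the real vector field on $\mathbb C^2=\mathbb R^4$ whose flow is
$$
\theta_s(z,w)=(e^sz,\,e^{-s}w).
$$

**Lemma 1.** *Let $f$ and $b$ be smooth complex-valued functions on a punctured neighborhood of $0$ in $\mathbb C^2$, with*
$$
Xf=bf,\qquad Xb=0 .
$$
*Then $f$ extends smoothly across $0$.*

*Proof.* Put $\rho(z,w)=\max(|z|,|w|)$. After a dilation, we may assume that the neighborhood contains $\{0<\rho\le1\}$. Let $\partial$ be any partial derivative, of order $j$ in the real coordinates of $z$ and of order $k$ in those of $w$. We claim that
$$
|\partial f|\le C_\partial\,\rho^{-1/2}\qquad\text{on }\{0<\rho\le1\}. \tag{3}
$$
The point is that the exponent does not depend on $\partial$.

By continuity it suffices to prove (3) at a point $a=(z,w)$ with $0<|z|<1$ and $0<|w|<1$. Its trajectory reaches the compact set $\{\rho=1\}$ at the two exit times
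$$
s_+=-\log|z|>0,\qquad s_-=\log|w|<0 .
$$
Fix $s\in\{s_+,s_-\}$ and treat it as a constant. Integrating the two equations along the flow gives $b\circ\theta_s=b$ and $f=(e^{-sb}f)\circ\theta_s$ near $a$. By the chain rule,
$$
\partial f(a)=e^{(j-k)s}\,\big[\partial(e^{-sb}f)\big](\theta_sa).
$$
Every derivative of $f$ and of $b$ is bounded on $\{\rho=1\}$. The Leibniz rule therefore gives
$$
|\partial f(a)|\le C(1+|s|)^{j+k}e^{\mu s}\le C_\partial\, e^{\mu s+|s|/4},
\qquad \mu=j-k-\operatorname{Re}b(a),
$$
with constants independent of $a$. We are free to use either exit.

* If $|\mu|\ge\frac14$, use the exit with $\mu s<0$. Then $e^{\mu s+|s|/4}\le1$.
* If $|\mu|<\frac14$, use the nearer exit, for which $|s|=-\log\rho(a)$. Then $e^{\mu s+|s|/4}\le e^{|s|/2}=\rho(a)^{-1/2}$.

This proves (3).

Now apply (3) to the first derivatives of $\partial f$, and integrate inward along rays from $\{\rho=1\}$. Since $\int_0^1\rho^{-1/2}\,d\rho<\infty$, the function $\partial f$ is bounded. So all derivatives of $f$ are bounded on the punctured convex set $\{0<\rho\le1\}$. Each is then Lipschitz, because a segment can be perturbed to miss $0$. Hence all derivatives of $f$ extend continuously to $0$, and $f$ extends smoothly. ∎

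## 3. Coordinates away from the critical point

Let $F$ have a focus-focus singularity at $p$. For a smooth real function $K$ defined near $c_0$, define a smooth complex function $\tau$ near $c_0$ by
$$
d(K\circ g)_\zeta=\operatorname{Re}\big(\tau(g(\zeta))\,d\zeta\big).
$$
By (1), Hamilton's equations for $K\circ F$ near $p$ are
$$
\dot z=\tau(F)\,z,\qquad \dot w=-\tau(F)\,w. \tag{4}
$$
In particular, for $K_0=\operatorname{Re}g^{-1}$ we have $\tau=1$. So the Hamiltonian vector field of $K_0\circ F$ is the saddle $X$ near $p$.

Since $F$ is proper, the commuting flows of its components are complete. They define an action of $\mathbb R^2$, written $t\cdot a$, which preserves $F$ and $\omega$. At a regular point, the two vector fields span the tangent plane of the fiber. Thus the orbits in the regular part of a fiber are open in it, so they are its connected components. Each is diffeomorphic, by the orbit map, to the quotient of $\mathbb R^2$ by the stabilizer.

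**Lemma 2.** *For every sufficiently small open disc $D$ centered at $c_0$, there is a smooth section $m:D\to M$ of $F$ with the following properties.*

(a) *The map $\Psi(c,t)=t\cdot m(c)$ is a local diffeomorphism from $D\times\mathbb R^2$ onto $F^{-1}(D)\setminus\{p\}$. It satisfies $F(\Psi(c,t))=c$ and $\Psi^*\omega=dc_1\wedge dt_1+dc_2\wedge dt_2$.*

(b) *Let $L_c\subset\mathbb R^2$ be the stabilizer of $m(c)$. Then $L=\{(c,t):t\in L_c\}$ is the closure in $D\times\mathbb R^2$ of its part over $D\setminus\{c_0\}$.*

*Proof.* Fix a small bidisc $B=\{|z|\le r,\ |w|\le r\}$ in the chart (1). Take $D\subset g(\{|\zeta|<r^2\})$ and put
$$
m(c)=\big(r,\ g^{-1}(c)/r\big).
$$
This is a section of $F$ through regular points. It is Lagrangian because $z$ is constant on it.

Clearly $F(\Psi(c,t))=c$. Hamilton's equations give $\iota_{\partial/\partial t_j}\Psi^*\omega=-dc_j$. Also $\Psi^*\omega$ vanishes on each slice $t=\text{const}$, since the action preserves $\omega$ and $m$ is Lagrangian. These two facts give the formula for $\Psi^*\omega$. That form is nondegenerate, so $\Psi$ is a local diffeomorphism. Its image $N$ is open and consists of regular points.

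*The set $N$ contains $\Lambda\setminus\{p\}$.* The set $(\Lambda\cap B)\setminus\{p\}$ consists of two punctured discs, $\Delta_z\subset\{w=0\}$ and $\Delta_w\subset\{z=0\}$. Let $O$ be the orbit of $a=m(c_0)=(r,0)$. It is the component of $\Lambda\setminus\{p\}$ containing $\Delta_z$, so $O\cup\{p\}$ is compact.

The trajectory of $K_0\circ F$ through $a$ is $\gamma(s)=(st_0)\cdot a$, where $t_0=\nabla K_0(c_0)$. As $s\to-\infty$ it tends to $p$, so it eventually leaves every compact subset of $O$. The inversion $t\cdot a\mapsto(-t)\cdot a$ is a homeomorphism of $O$, so $\gamma$ also eventually leaves every compact subset of $O$ as $s\to+\infty$. Since $O\cup\{p\}$ is compact, $\gamma(s)\to p$ as $s\to+\infty$.

The trajectory cannot approach $p$ in forward time inside $\Delta_z$, where $|z|$ increases. Hence $O$ meets $\Delta_w$, and so contains it. Thus $O\cup\{p\}$ is open and closed in the connected set $\Lambda$, and $O=\Lambda\setminus\{p\}$.

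*Nearby fibers.* For $c\in D\setminus\{c_0\}$, the set $B\cap F^{-1}(c)$ is an annulus of regular points containing $m(c)$, so it lies in $N$. Hence $N\cup\{p\}$ is a neighborhood of $p$, and therefore of $\Lambda$. By properness it contains the preimage of a smaller disc. Replacing $D$ by any such disc proves (a).

For (b), the set $L=\{(c,t):\Psi(c,t)=m(c)\}$ is closed. Given $(c_0,t)\in L$, compose $m$ with the local inverse of $\Psi$ at $(c_0,t)$. This gives a smooth graph through $(c_0,t)$, contained in $L$ and lying over a neighborhood of $c_0$. So $(c_0,t)$ is a limit of points of $L$ over $D\setminus\{c_0\}$. ∎

By (a), every $c\in D\setminus\{c_0\}$ is a regular value, and its compact fiber is $\mathbb R^2/L_c$. So $L_c$ is a lattice, the *period lattice*.

Recall that action variables $A_1,A_2$ are the integrals of a primitive of $\omega$ over a basis of cycles of the fiber. These cycles are represented by the $\Psi$-images of the segments from $(c,0)$ to $(c,\ell_j(c))$, where $\ell_1(c),\ell_2(c)$ is a basis of $L_c$. Stokes' formula and (a) give $\nabla A_j=\ell_j$, so
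$$
L_c=\mathbb Z\,\nabla A_1(c)+\mathbb Z\,\nabla A_2(c). \tag{5}
$$

## 4. The spectrum determines the period lattices

For a family $S=(S_\hbar)_{\hbar\in I}$ of subsets of $\mathbb R^2$, let $T_c(S)$ be the set of all limits
$$
\lim_{n\to\infty}\frac{\lambda_n-\kappa_n}{2\pi\hbar_n},
\qquad\text{where}\quad \hbar_n\to0,\quad \lambda_n,\kappa_n\in S_{\hbar_n},\quad \lambda_n,\kappa_n\to c .
$$
This set does not change if the $S_\hbar$ are intersected with a fixed neighborhood of $c$. Nor does it change if they are moved by $o(\hbar)$ in Hausdorff distance.

**Lemma 3.** *If (2) holds at $c\in D\setminus\{c_0\}$, then $T_c(\Sigma)$ is the dual lattice of $L_c$.*

*Proof.* By the two invariances just noted, we may replace $\Sigma_\hbar$ by $G_\hbar(2\pi\hbar\mathbb Z^2\cap\Omega)$. Write $\lambda_n=G_{\hbar_n}(u_n)$ and $\kappa_n=G_{\hbar_n}(v_n)$, with $u_n,v_n\in2\pi\hbar_n\mathbb Z^2\cap\Omega$. Then $\lambda_n,\kappa_n\to c$ if and only if $u_n,v_n\to A(c)$. In that case, integrating $dG_{\hbar_n}$ along the segment from $v_n$ to $u_n$ gives
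$$
\frac{\lambda_n-\kappa_n}{2\pi\hbar_n}=E_nk_n,\qquad k_n=\frac{u_n-v_n}{2\pi\hbar_n}\in\mathbb Z^2,
$$
with matrices $E_n\to dA(c)^{-1}$.

If the left side converges, then so does $k_n$, and its limit lies in $\mathbb Z^2$. Conversely, any $k\in\mathbb Z^2$ occurs: choose lattice points $v_n\to A(c)$ and put $u_n=v_n+2\pi\hbar_nk$. Hence $T_c(\Sigma)=dA(c)^{-1}\mathbb Z^2$. By (5), this is the dual lattice of $L_c$. ∎

## 5. Proof of the theorem

Take $D\subset U$ small enough that Lemma 2 applies to both systems. Put $V=F^{-1}(D)$ and $V'=F'^{-1}(D)$.

**Construction of $\varphi$.** For $c\in D\setminus\{c_0\}$, the spectral hypothesis gives $T_c(\Sigma)=T_c(\Sigma')$. So $L_c=L'_c$ by Lemma 3, and then $L=L'$ by Lemma 2(b).

Two points $(c,t)$ and $(\tilde c,\tilde t)$ have the same image under $\Psi$ exactly when $c=\tilde c$ and $t-\tilde t\in L_c$. The same holds for $\Psi'$. Therefore
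$$
\varphi(\Psi(c,t))=\Psi'(c,t)
$$
defines a bijection $V\setminus\{p\}\to V'\setminus\{p'\}$. By Lemma 2(a), it is a symplectomorphism and $F'\circ\varphi=F$. Set $\varphi(p)=p'$.

**Continuity at $p$.** Let $a_n\to p$ with $a_n\ne p$. Then $F'(\varphi(a_n))\to c_0$, so by properness the points $\varphi(a_n)$ stay in a compact subset of $V'$. If a subsequence converged to some $a'\ne p'$, the corresponding $a_n$ would converge to $\varphi^{-1}(a')\ne p$, which is impossible. Hence $\varphi(a_n)\to p'$.

**Smoothness at $p$.** Let $(z',w')$ be the chart (1) at $p'$. By continuity, $z'\circ\varphi$ and $w'\circ\varphi$ are defined near $p$, and they are smooth away from $p$.

Away from $p$, the map $\varphi$ is symplectic and $F'\circ\varphi=F$. It therefore carries the Hamiltonian vector field of $K_0\circ F$ to that of $K_0\circ F'$. The first field is the saddle $X$. The second has the form (4) in the chart at $p'$, for some smooth function $\tau'$. With $b=\tau'\circ F$, we obtain
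$$
X(z'\circ\varphi)=b\,(z'\circ\varphi),\qquad
X(w'\circ\varphi)=-b\,(w'\circ\varphi),\qquad Xb=0
$$
on a punctured neighborhood of $p$. By Lemma 1, both $z'\circ\varphi$ and $w'\circ\varphi$ are smooth at $p$.

So $\varphi$ is smooth on $V$, and $\varphi^*\omega'=\omega$ holds at $p$ by continuity. In particular $d\varphi(p)$ is invertible. Thus the bijection $\varphi:V\to V'$ is a symplectomorphism, and $F'\circ\varphi=F$. ∎

**Remark.** The standing assumption of [PV] that $p$ is the only critical point on its fiber enters through Lemma 2, where it makes $\Lambda\setminus\{p\}$ a single orbit. With several pinch points, the period lattices no longer determine the system in general [T].
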